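\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktoc=all,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\pot}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\vol}{\mathrm{Vol}(\theta)}
\newcommand{\amp}{\mathrm{Amp}(\theta)}
\newcommand{\psh}{\mathrm{PSH}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of regularity in big classes]{A short proof of regularity for complex Monge-Amp\`ere equations in big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guyett and Mc Gowan on the $C^{2,\alpha}$ and $C^\infty$ regularity of solutions to complex Monge-Amp\`ere equations in big classes, under either of their two hypotheses on the density. Adding a non-closed form concentrated near the singular set turns the equation into a nondegenerate Hermitian one on the same compact manifold. A single maximum principle argument bounds the Laplacians of its solutions, and a comparison of masses identifies their limit.
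\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, every smooth positive volume form of the correct mass is the volume form of a K\"ahler metric in a given K\"ahler class. The pluripotential theory of Bedford and Taylor \cite{BT} and the uniform estimate of Ko{\l}odziej \cite{Kol} provide weak solutions when the density is only in $L^p$, $p>1$.

Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ} constructed weak solutions in every big class. For a smooth positive density they proved smoothness on the ample locus when the class is also nef, so that it is a limit of K\"ahler classes. For general big classes, local H\"older continuity on the ample locus was obtained in \cite{DDGHKZ}, and smoothness was recorded as an open problem by Dinew, Guedj and Zeriahi \cite[Question 21]{DGZ}. Guyett and Mc Gowan recently solved it by proving the following theorem \cite[Theorem 1.1]{GM}. Our purpose is to give a simpler proof.

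\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. Let $Z$ be a proper analytic subset with $U=X\setminus Z\subseteq\amp$. Let $\phi\le-1$ be smooth on $U$ and such that $\theta+\pot\phi$ is a K\"ahler current with analytic singularities exactly along $Z$.

Let $0\le f\in L^p(X,\omega^n)$, $p>1$, be positive on $U$, with $\int_Xf\omega^n=\vol$. Suppose that $F=\log f$ lies in $C^{0,\beta}_{\loc}(U)$, where $0<\beta<1$, and that one of the following holds:
\begin{itemize}
\item[(i)] $\Delta_\omega F\ge-Ce^{-B\phi}$ in the sense of distributions on $U$, for some $B,C>0$;
\item[(ii)] $F=F_+-F_-$ a.e.\ on $U$, where $F_\pm$ are quasi-plurisubharmonic, $F_\pm\le C_0$, $\pot F_\pm\ge-C_0\omega$, and $F_-\in L^\infty_{\loc}(U)$.
\end{itemize}
Then the normalized solution $\varphi\in\psh(X,\theta)$ of
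\begin{equation}\label{MA}
\langle(\theta+\pot\varphi)^n\rangle=f\omega^n
\end{equation}
lies in $C^{2,\alpha}_{\loc}(U)$ for every $0<\alpha<\beta$. It is smooth on $U$ if $F$ is.
\end{theorem}

The statement in \cite{GM} also asks that $\phi$ have normal-crossing form with smooth remainder on a log resolution. We do not need this assumption.

\begin{cor}\label{smoothcase}
If the class of $\theta$ is big and $f$ is smooth and positive on $X$, with $\int_Xf\omega^n=\vol$, then the solution of \eqref{MA} is smooth on $\amp$.
\end{cor}

We know of two earlier proofs of Corollary \ref{smoothcase}. Both have to find regular approximate solutions in a class that is not a limit of K\"ahler classes. Guyett and Mc Gowan solve Dirichlet problems on an exhaustion of $U$. This requires quantitative H\"older estimates, a Richberg smoothing with $C^4$ bounds, control of the geometry of the boundaries, and gradient and boundary Hessian estimates. Trusiani \cite{Tru} independently uses equations with prescribed singularities, special Fujita approximations, and a lower bound for singular metrics on normal K\"ahler spaces. He obtains a Laplacian estimate for densities $e^{F_+-F_-}\in L^p$ with no continuity assumption, which we do not recover in that generality. He does not treat hypothesis (i).

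Our approach is to give up the closedness of the reference form. For suitable bounded cutoff functions $\chi_j>0$, which concentrate near $Z$ and tend to zero on $U$, the form $\theta+\chi_j\omega$ differs from a Hermitian metric by $\pot$ of a smooth function on $X$. Suppose for the moment that $F$ is smooth on $X$, and let $\varphi_j$ be a smooth regularization decreasing to $\varphi$. Cherrier's Hermitian version \cite{Ch} of the Aubin-Yau theorem then solves
\[
(\theta+\chi_j\omega+\pot u_j)^n=e^{u_j-\varphi_j+F}\omega^n
\]
smoothly on all of $X$. There are three steps from here. First, $\varphi$ is a subsolution, so $u_j\ge\varphi$. Second, the failure of closedness enters the Laplacian estimate only through $|\del\chi_j|^2+|\del\bar\del\chi_j|$, divided by the quantity being estimated. The numerator is at most $Ce^{-B\phi}$ uniformly in $j$, so it is harmless in an estimate weighted by a power of $e^{\phi}$. Third, any limit $u\ge\varphi$ satisfies $\int_Ue^{u-\varphi}f\omega^n\le\vol$, which forces $u=\varphi$. The general densities of Theorem \ref{main} need only a qualitative smoothing in addition.

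To our knowledge the perturbation $\chi_j\omega$ has not been used for this problem before. The other ideas are borrowed. The auxiliary equation containing $e^{u_j-\varphi_j}$ is used by Badiane, Lu and Zeriahi \cite{BLZ} for semipositive forms. The Laplacian estimate is that of Aubin and Yau \cite{Aubin,Yau}, with Tsuji's barrier \cite{Tsuji} and P\u{a}un's treatment of quasi-plurisubharmonic weights \cite{Paun}; see also \cite[Theorem B.1]{BBEGZ}, and \cite{Ch,TW,GL} for Hermitian versions. From \cite{GM} we take the mean value argument under hypothesis (i), the use of the heat operator to smooth the density, and the observation that errors of size $e^{-B\phi}$ can be absorbed in the trace estimate. The last step, from a Laplacian bound to $C^{2,\alpha}$, follows Wang \cite{Wang}. No result of \cite{GM}, \cite{Tru} or \cite{BLZ} is assumed.

Section \ref{section2} lists the results we quote and smooths the density. Section \ref{section3} constructs the functions $u_j$ and bounds them. Section \ref{section4} proves the trace estimate and deduces Theorem \ref{main} and Corollary \ref{smoothcase}.

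\section{Preliminaries and Smoothing of the Data}\label{section2}

We work in the setting of Theorem \ref{main}, with $X$ connected. We write $\theta_u=\theta+\pot u$ and $\Delta u=\Delta_\omega u=\Tr_\omega\pot u$, and fix $\delta>0$ with $\theta_\phi\ge\delta\omega$. Norms are taken with respect to $\omega$. Under hypothesis (i) we put $F_-=0$. The letters $B$ and $C$ denote positive constants, which may increase from line to line and never depend on the index $j$.

\subsection{Background Results}

Besides standard elliptic theory and the Bedford-Taylor theory of locally bounded plurisubharmonic (psh) functions \cite{BT}, we use three published results.

\begin{itemize}
\item[(A)] \cite[\S1, Theorems 3.1 and 4.1]{BEGZ} Every $u\in\psh(X,\theta)$ satisfies $\int_X\langle\theta_u^n\rangle\le\vol$. For $0\le f\in L^p$, $p>1$, of mass $\vol$, equation \eqref{MA} has a unique solution with $\sup_X\varphi=0$, and this solution has minimal singularities.
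\item[(B)] \cite{Dem,BK} If $M>0$, every function in $\psh(X,M\omega)$ is the limit of a decreasing sequence of smooth functions in $\psh(X,M\omega)$.
\item[(C)] \cite{Ch} If $\hat\omega$ is a Hermitian metric on $X$, not necessarily closed, and $h\in C^\infty(X,\R)$, then there is $v\in C^\infty(X,\R)$ with
\[
\hat\omega+\pot v>0,\qquad(\hat\omega+\pot v)^n=e^{v+h}\hat\omega^n.
\]
\end{itemize}

Since $\varphi$ has minimal singularities,
\begin{equation}\label{minsing}
\phi-C\le\varphi\le0.
\end{equation}
Thus $\varphi$ is locally bounded on $U$, where $\theta_\varphi^n=f\omega^n$ in the sense of Bedford and Taylor. We recall why it is also a viscosity subsolution there, a fact due to Eyssidieux, Guedj and Zeriahi \cite{EGZ}.

\begin{lem}\label{test}
If $\psi$ is smooth near $x_0\in U$ and $\varphi-\psi$ has a local maximum at $x_0$, then $\theta_\psi\ge0$ and $\theta_\psi^n\ge f\omega^n$ at $x_0$.
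\end{lem}

\begin{proof}
Use coordinates $z$ centered at $x_0$. After adding a local potential of $\theta$ to both functions and a constant to $\psi$, we may assume that $\theta=0$ and that $\varphi\le\psi$, with equality at $0$. The sub-mean value inequality on complex lines gives $\pot\psi(0)\ge0$. Suppose that $(\pot\psi)^n<f\omega^n$ at $0$. As $f$ is continuous, we can choose $\epsilon>0$ and then $r>0$ so small that $\psi'=\psi+\epsilon(|z|^2-r^2)$ is psh on $\{|z|<r\}$, with $(\pot\psi')^n\le f\omega^n$. Since $\varphi\le\psi'$ on $\{|z|=r\}$, the comparison principle gives $\varphi(0)\le\psi'(0)<\psi(0)$, a contradiction.
\end{proof}

\subsection{Decomposition of the Density}

That $\phi$ has analytic singularities means that locally $\phi=c\log\sum_k|\sigma_k|^2+O(1)$, with $c>0$ and $\sigma_k$ holomorphic. Patch the functions $\sum_k|\sigma_k|^2$ by a partition of unity and multiply by a small constant. Since $\phi\le-1$, we obtain a smooth function $s\colon X\to[0,1]$ and a constant $b\ge1$ such that
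\begin{equation}\label{s}
Z=\{s=0\},\qquad e^{b\phi}\le s\le e^{\phi/b}.
\end{equation}
This is all we use about the singularities of $\phi$. The next lemma merges the two hypotheses on $F$.

\begin{lem}\label{decomp}
For $N$ large, the function $G=F+F_-+N\phi$ satisfies
\[
G\le\phi,\qquad\Delta G\ge-Ce^{-B\phi}\qquad\text{on }U.
\]
\end{lem}

\begin{proof}
The second inequality follows from either hypothesis, since $\Delta\phi\ge-C$. For the first, as $\phi\le-1$, it suffices to show that $F+F_-\le C-C\phi$. Under (ii), $F+F_-\le C_0$ a.e., hence everywhere on $U$ by averaging over small coordinate balls.

Under (i), \eqref{s} gives $\Delta F\ge-Cs^{-2m}$ for some $m\ge1$. Let $x\in U$. In a chart from a fixed finite atlas, let $D$ be the ball with center $x$ and radius $r=\kappa s(x)^m$. Since $s$ is Lipschitz, we can fix $\kappa>0$, independent of $x$, so small that $s\ge s(x)/2$ on $D$. Then $D\Subset U$ and $\Delta F\ge-Cr^{-2}$ on $D$. Hence $v=F+C'r^{-2}|z-x|^2$ is $\Delta$-subharmonic on $D$ for a uniform $C'$, and so is $e^{v/2}$. These functions are continuous, hence also in $W^{1,2}_{\loc}$. The $L^2$ mean value inequality \cite[Theorem 8.17]{GT} for $e^{v/2}$ gives
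\[
e^{F(x)}=e^{v(x)}\le Cr^{-2n}\int_De^v\omega^n\le Ce^{C'}r^{-2n}\int_Xf\omega^n.
\]
Therefore $F\le C-2nm\log s\le C-2nmb\,\phi$.
\end{proof}

Fix such an $N$. Put $G=-\infty$ and $f=0$ on $Z$. Then $G$ is upper semicontinuous on $X$, $G\le-1$, and $f$ is lower semicontinuous on $X$. The function $F_-$ is bounded above, so it extends across $Z$ as a quasi-psh function if it was given only on $U$. Thus
\[
w=\varphi+F_-+N\phi
\]
is quasi-psh on $X$. Both $G$ and $w$ are locally bounded on $U$, and
\begin{equation}\label{split}
f=e^{\varphi+G-w}\qquad\text{on }U.
\end{equation}
We fix $M\ge1$ with $-M\omega\le\theta\le M\omega$ and $\pot w\ge-M\omega$. Note that then $\pot\phi\ge-M\omega$ as well.

\subsection{Smoothing of the Density}

By (B), there are smooth functions $w_j$ on $X$, $j\ge1$, with
\begin{equation}\label{wj}
w_j\searrow w,\qquad\pot w_j\ge-M\omega.
\end{equation}
We now smooth $G$ in a compatible way.

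\begin{lem}\label{smoothing}
There are $G_j\in C^\infty(X)$ such that $G\le G_j\le0$ and, on $U$,
\[
e^{\varphi+G_j-w_j}\le f+j^{-n},\qquad\Delta G_j\ge-Ce^{-B\phi}.
\]
\end{lem}

\begin{proof}
Fix $j$. The function
\[
\Theta=\min\{0,\;w_j-\varphi+\log(f+j^{-n})\}
\]
is finite and lower semicontinuous on $X$, and $G<\Theta$ by \eqref{split}. Near each point some constant lies strictly between $G$ and $\Theta$. A partition of unity therefore gives a continuous $h$ with $G<h<\Theta$ on $X$.

Put $k=\min_Xh$ and $\hat G=\max\{G,k\}\le h$, and let $B,C$ be the constants of Lemma \ref{decomp}. A maximum of subsolutions is a subsolution, so $\Delta\hat G\ge-Ce^{-B\phi}$ on $U$. Moreover $\hat G$ is constant on the neighborhood $\{\phi<k\}$ of $Z$. Hence
\[
\Delta\hat G\ge-q\quad\text{on }X,\qquad\text{where }q=Ce^{-B\max\{\phi,k-1\}}
\]
is continuous and positive on $X$.

Let $P_t=e^{t\Delta}$ be the heat operator and set $\hat G_t=P_t\hat G+t\max_Xq$, which is smooth for $t>0$. Since $P_t$ preserves order and commutes with $\Delta$,
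\[
\hat G_t\le P_th+t\max_Xq,\qquad\Delta\hat G_t\ge-P_tq,\qquad\del_t\hat G_t\ge0.
\]
As $\hat G_t\to\hat G$ in $L^1$ when $t\to0$, the last inequality gives $\hat G_t\ge\hat G\ge G$ a.e. Averaging over small balls in $U$, we get $\hat G_t\ge G$ everywhere. Finally $P_th\to h$ and $P_tq\to q$ uniformly, and $\min_X(\Theta-h)>0$. So for small $t$ the function $G_j=\hat G_t$ satisfies $G_j\le\Theta$ and $\Delta G_j\ge-2q\ge-2Ce^{-B\phi}$.
\end{proof}

\section{The Hermitian Equations and Uniform Estimates}\label{section3}

\subsection{Perturbation of the Reference Form}

Fix a smooth function $\eta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
\chi_j=M\eta(js)+\frac2j\in C^\infty(X).
\]
Then $2/j\le\chi_j\le M+2$, and on each compact subset of $U$ we have $\chi_j=2/j$ for large $j$. The quantity $|\del\chi_j|^2+|\del\bar\del\chi_j|$ is at most $Cj^2$, and it vanishes unless $js\le2$. It is therefore at most $4Cs^{-2}$, and \eqref{s} gives
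\begin{equation}\label{chi}
|\del\chi_j|^2+|\del\bar\del\chi_j|\le Ce^{-B\phi}\qquad\text{on }U.
\end{equation}
From now on $B$ is fixed, large enough for both \eqref{chi} and Lemma \ref{smoothing}.

\begin{prop}\label{exist}
For each $j$ there is $u_j\in C^\infty(X)$ such that
\begin{equation}\label{aux}
\omega_j:=\theta+\chi_j\omega+\pot u_j>0,\qquad\omega_j^n=e^{u_j+G_j-w_j}\omega^n.
\end{equation}
\end{prop}

\begin{proof}
Let $a$ be a lower bound for $\phi$ on the compact set $\{s\ge1/j\}\subset U$. Choose a smooth convex function $\mu$ on $\R$ that is constant near $-\infty$ and satisfies $\mu(t)=t$ for $t\ge a$. Then $0\le\mu'\le1$, and $\mu(\phi)$ extends smoothly to $X$ because it is constant near $Z$. On $U$,
\[
\theta+\pot\mu(\phi)\ge\mu'(\phi)\theta_\phi+(1-\mu'(\phi))\theta\ge-M\eta(js)\omega,
\]
since $\mu'(\phi)=1$ where $s\ge1/j$, and $\eta(js)=1$ elsewhere. By continuity,
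\[
\hat\omega=\theta+\chi_j\omega+\pot\mu(\phi)\ge\frac2j\,\omega\qquad\text{on }X.
\]
Apply (C) to $\hat\omega$ with $h=\mu(\phi)+G_j-w_j+\log(\omega^n/\hat\omega^n)$, and put $u_j=v+\mu(\phi)$.
\end{proof}

\subsection{Two-Sided Control of the Solutions}

\begin{lem}\label{C0}
We have $\varphi\le u_j\le C$ on $U$.
\end{lem}

\begin{proof}
Let $0<t<1/(jM)$. The function $\varphi+t\phi-u_j$ is upper semicontinuous on $X$ and equals $-\infty$ on $Z$, so it attains its maximum at some $x_0\in U$. Put $\psi=u_j-t\phi$. Then
\[
\omega_j=\theta_\psi+t\pot\phi+\chi_j\omega\ge\theta_\psi+j^{-1}\omega.
\]
By Lemmas \ref{test} and \ref{smoothing}, at $x_0$ we have
\[
e^{u_j+G_j-w_j}\omega^n=\omega_j^n\ge(f+j^{-n})\omega^n\ge e^{\varphi+G_j-w_j}\omega^n.
\]
Thus $\varphi(x_0)\le u_j(x_0)$, and so $\varphi+t\phi-u_j\le t\phi(x_0)<0$ on $X$. Letting $t\to0$ gives the lower bound.

For the upper bound, $\omega_j>0$ gives $\Delta u_j\ge-C$. By Green's formula,
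\begin{equation}\label{green}
\int_X\big(\sup_Xu_j-u_j\big)\,\omega^n\le C.
\end{equation}
Fix a ball $D\Subset U$. On $D$ we have $G_j-w_j\ge G-w_1\ge-C$. Applying $\log\lambda\le\lambda$ to the eigenvalues of $\omega_j$ in \eqref{aux}, we find $u_j\le C+\Tr_\omega\omega_j$ on $D$. Hence
\[
\int_Du_j\,\omega^n\le C+\int_X(\Tr_\omega\omega_j)\,\omega^n=C+\int_X(\Tr_\omega\theta+n\chi_j)\,\omega^n\le C.
\]
Together with \eqref{green}, this gives $\sup_Xu_j\le C$.
\end{proof}

\section{Trace Estimates and Regularity}\label{section4}

We begin with the Aubin-Yau inequality for a metric that is closed up to a multiple of $\omega$. Working with $\log(1+H)$ in place of $\log H$ lets the usual Cauchy-Schwarz step absorb the torsion.

\begin{lem}\label{AY}
Let $\tilde\omega=\vartheta+\chi\omega>0$, where $\vartheta$ is a smooth closed real $(1,1)$-form and $\chi$ is a smooth real function. Write
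\[
\tilde\omega^n=e^E\omega^n,\qquad H=\Tr_\omega\tilde\omega,\qquad T=\Tr_{\tilde\omega}\omega,\qquad L=\Tr_{\tilde\omega}\pot.
\]
Then, for a constant $K$ depending only on $(X,\omega)$,
\[
L\log(1+H)\ge\frac{\Delta E}{1+H}-K\left(1+\frac{|\del\chi|^2+|\del\bar\del\chi|}{1+H}\right)T.
\]
\end{lem}

\begin{proof}
Let $g$ and $\tilde g$ be the matrices of $\omega$ and $\tilde\omega$. We compute at the center of normal coordinates for $\omega$ in which $\tilde g$ is diagonal, with entries $\lambda_i$. The bisectional curvatures $R_{ik}=-\del_i\del_{\bar i}g_{k\bar k}=R_{ki}$ are bounded in terms of $(X,\omega)$. Differentiating $H$ and $E=\log\det\tilde g-\log\det g$ twice gives
\[
LH=\sum_{i,k}\frac{\del_i\del_{\bar i}\tilde g_{k\bar k}+R_{ik}\lambda_k}{\lambda_i},\qquad
\Delta E=\sum_{i,k}\left(\frac{\del_k\del_{\bar k}\tilde g_{i\bar i}}{\lambda_i}+R_{ik}\right)-S,
\]
where $S=\sum_{i,k,\ell}|\del_k\tilde g_{i\bar\ell}|^2/(\lambda_i\lambda_\ell)$. Since $\vartheta$ and $\omega$ are closed,
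\begin{align}
\del_i\del_{\bar i}\tilde g_{k\bar k}-\del_k\del_{\bar k}\tilde g_{i\bar i}&=\del_i\del_{\bar i}\chi-\del_k\del_{\bar k}\chi,\label{comm2}\\
\del_iH=\sum_k\del_i\tilde g_{k\bar k}&=\sum_k\del_k\tilde g_{i\bar k}+(n-1)\del_i\chi.\label{comm1}
\end{align}
From \eqref{comm2} and $HT\ge n^2$ we get
\begin{equation}\label{LH}
LH\ge\Delta E+S-K\big(H+|\del\bar\del\chi|\big)T.
\end{equation}
The Cauchy-Schwarz inequality with weights $\lambda_1,\dots,\lambda_n,1$, applied to \eqref{comm1}, gives
\[
|\del_iH|^2\le(1+H)\left(\sum_k\frac{|\del_k\tilde g_{i\bar k}|^2}{\lambda_k}+(n-1)^2|\del_i\chi|^2\right).
\]
Dividing by $\lambda_i$ and summing over $i$,
\begin{equation}\label{gradH}
\frac1{1+H}\sum_i\frac{|\del_iH|^2}{\lambda_i}\le S+n^2|\del\chi|^2T.
\end{equation}
The left side of \eqref{LH} minus the left side of \eqref{gradH} is $(1+H)L\log(1+H)$. The terms $S$ cancel, and the lemma follows after increasing $K$.
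\end{proof}

\begin{prop}\label{trace}
There are constants $B',C$, independent of $j$, such that
\[
\Tr_\omega\omega_j\le Ce^{-F_--B'\phi}\qquad\text{on }U.
\]
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{AY} with $\tilde\omega=\omega_j$, so that $\chi=\chi_j$ and $E=u_j+G_j-w_j$. For a constant $A>0$ to be chosen, consider
\[
Q=\log(1+H)+w_j+B\phi+A(\phi-u_j).
\]
The functions $H$, $w_j$ and $u_j$ are smooth on all of $X$. So $Q$ tends to $-\infty$ along $Z$ and attains its maximum at some $x_0\in U$. We claim that
\begin{equation}\label{claim}
\log(1+H)+w_j+B\phi\le C\qquad\text{at }x_0.
\end{equation}
If $1+H\le e^{-B\phi}$ at $x_0$, this holds because $w_j\le w_1\le C$.

Suppose instead that $e^{-B\phi}<1+H$ at $x_0$. By \eqref{chi}, Lemma \ref{smoothing} and $\Delta u_j\ge-C$, at this point
\[
|\del\chi_j|^2+|\del\bar\del\chi_j|\le C(1+H),\qquad\Delta(u_j+G_j)\ge-C(1+H).
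\]
The form $\zeta=M\omega+\pot w_j$ is semipositive by \eqref{wj}, so
\[
\Delta w_j\le\Tr_\omega\zeta\le(1+H)\Tr_{\omega_j}\zeta=(1+H)(MT+Lw_j).
\]
Lemma \ref{AY} now gives $L\big(\log(1+H)+w_j\big)\ge-C-CT$ at $x_0$. We also have
\[
L\phi\ge-MT,\qquad L(\phi-u_j)=\Tr_{\omega_j}(\theta_\phi+\chi_j\omega)-n\ge\delta T-n.
\]
Hence, with $C_1$ independent of $A$ and $j$,
\[
0\ge LQ(x_0)\ge(A\delta-C_1)T(x_0)-An-C_1.
\]
Choose $A=(C_1+1)/\delta$. Then $T(x_0)\le C$. Since $u_j\le C$ and $G_j\le0$, at $x_0$ we obtain
\[
H\le nT^{n-1}e^{u_j+G_j-w_j}\le Ce^{-w_j}.
\]
As $w_j\le C$ and $\phi<0$, this proves \eqref{claim}.

By Lemma \ref{C0} and \eqref{minsing}, $\phi-u_j\le\phi-\varphi\le C$. Thus $Q\le Q(x_0)\le C$ on $U$. The proposition follows, because $u_j\le C$ and $w_j\ge w\ge F_-+(N+1)\phi-C$.
\end{proof}

We can now pass the estimate to $\varphi$.

\begin{prop}\label{limit}
On $U$ we have $0\le\theta_\varphi\le Ce^{-F_--B'\phi}\omega$. In particular, $\Delta\varphi\in L^\infty_{\loc}(U)$.
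\end{prop}

\begin{proof}
By Lemma \ref{C0} and Proposition \ref{trace}, $u_j$ and $\Delta u_j$ are locally uniformly bounded on $U$. By the interior gradient estimate for the Poisson equation, a subsequence converges locally uniformly on $U$ to a function $u$ with $\varphi\le u\le C$.

On a coordinate ball $D\Subset U$ we have $\omega_j=\theta+\frac2j\omega+\pot u_j$ for large $j$. These forms are closed on $D$, and along the subsequence their potentials converge uniformly to a potential of $\theta_u$. Hence $0\le\theta_u\le Ce^{-F_--B'\phi}\omega$, and $\omega_j^n\to\theta_u^n$ weakly on $U$ by \cite{BT}. From $G_j\ge G$ and \eqref{split},
\[
\omega_j^n\ge e^{u_j-\varphi}e^{w-w_j}f\omega^n.
\]
Since $w_j\to w$ pointwise, Fatou's lemma yields $\theta_u^n\ge e^{u-\varphi}f\omega^n$ on $U$.

Being bounded above, $u$ extends across $Z$ to an element of $\psh(X,\theta)$. By (A),
\[
\int_Ue^{u-\varphi}f\omega^n\le\int_U\theta_u^n\le\vol=\int_Uf\omega^n.
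\]
But $u\ge\varphi$ and $f>0$ on $U$. So $u=\varphi$ a.e., and hence everywhere, as both functions are $\theta$-psh.
\end{proof}

What remains is local and known \cite{Wang}. We include the argument in the form needed for weak solutions.

\begin{lem}\label{local}
Let $v$ be a bounded psh function with bounded Laplacian on a ball $D\subset\mathbb C^n$. Suppose that $\det(v_{i\bar k})=e^h$ in the sense of Bedford and Taylor, where $h\in C^{0,\beta}(\overline D)$. Then $v\in C^{2,\alpha}_{\loc}(D)$ for all $0<\alpha<\beta$, and $v$ is smooth if $h$ is.
\end{lem}

\begin{proof}
By the Calder\'on-Zygmund estimates, $v\in W^{2,q}_{\loc}$ for every finite $q$. Mollifying $v$ then shows that the equation holds pointwise a.e. The eigenvalues of $(v_{i\bar k})$ are bounded above and their product is bounded below, so a.e.\ they lie in a fixed compact subset of $(0,\infty)$.

For a positive Hermitian matrix $P$, the minimum of $\Tr(aP)$ over positive Hermitian $a$ with $\det a=1$ equals $n(\det P)^{1/n}$, and it is attained at $a=(\det P)^{1/n}P^{-1}$. Therefore, for $\Lambda$ large, $v$ solves
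\[
\min\left\{\Tr\big(a\,(v_{i\bar k})\big):\ \det a=1,\ \Lambda^{-1}I\le a\le\Lambda I\right\}=ne^{h/n}\qquad\text{a.e.}
\]
The left side is a concave, uniformly elliptic function of the real Hessian. An a.e.\ solution in $W^{2,q}_{\loc}$, $q>2n$, is a viscosity solution, by Bony's maximum principle \cite{Bony}. By the theorems of Evans, Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC}, a viscosity solution of such an equation with H\"older right side lies in $C^{2,\gamma}_{\loc}$ for all small $\gamma>0$. Take $\gamma\le\beta-\alpha$.

For small $y\in\mathbb C^n$, the difference $v^y=v(\cdot+y)-v$ satisfies the linear equation
\[
\Tr\big(a^y\,(v^y_{i\bar k})\big)=h(\cdot+y)-h,\qquad a^y=\int_0^1\big(v_{i\bar k}+tv^y_{i\bar k}\big)^{-1}dt.
\]
On compact subsets of $D$, the coefficients $a^y$ are uniformly elliptic and bounded in $C^{0,\gamma}$, the right side is $O(|y|^{\beta-\gamma})$ in $C^{0,\gamma}$, and $v^y=O(|y|)$. The interior Schauder estimate gives $|D^2v^y|=O(|y|^{\beta-\gamma})$ locally uniformly, so $v\in C^{2,\alpha}_{\loc}$. If $h$ is smooth, the same estimate applied to $v^y/|y|$ gives $v\in C^{3,\gamma}_{\loc}$. Differentiating the equation and iterating then gives $v\in C^\infty$.
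\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D\Subset U$ be a small coordinate ball, and let $\rho$ be a smooth potential of $\theta$ near $\overline D$. The function $v=\rho+\varphi$ is bounded and psh on $D$, and its Laplacian is bounded by Proposition \ref{limit}. It solves $\det(v_{i\bar k})=e^h$ with $h=F+\log\det g$. Lemma \ref{local} gives both conclusions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smoothcase}]
By \cite[Theorem 3.17]{Bou}, there is a K\"ahler current $\theta_\phi$ with analytic singularities exactly along $Z=X\setminus\amp$ and smooth elsewhere. Subtract a constant so that $\phi\le-1$. Since $\Delta\log f$ is bounded, Theorem \ref{main} applies with hypothesis (i).
\end{proof}

\end{document}
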